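\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\SN}{\mathcal{S}^{\star}_{N}}
\newcommand{\TN}{\mathcal{T}^{\star}_{N}}
\newcommand{\KN}{\mathsf{K}_{N}}
\newcommand{\EN}{\mathcal{E}_{N}}
\newcommand{\dTV}{\mathsf{d_{TV}}}
\newcommand{\err}{\mathsf{err}}

\title{A short proof of the Lou--Bresler--Pananjady\\ reductions from a Gaussian source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lou, Bresler and Pananjady proved that one Gaussian observation with unknown mean $\theta$ can be converted efficiently, up to total variation error $\epsilon$, into an observation from
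\begin{enumerate}
\item a smooth non-Gaussian location model centered at $\theta$, or
\item a Gaussian model whose mean is a smooth nonlinear function of $\theta$,
\end{enumerate}
while losing only a $\mathsf{polylog}(1/\epsilon)$ factor in signal-to-noise ratio. We derive both theorems in full from one inequality, which bounds the error by a single moment. Its proof consists of an induction, a telescoping sum, and a coin flip between two plug-in samples. It needs no Hermite expansions, no Fa\`a di Bruno formula and no rejection sampling loop, and it gives stronger bounds under weaker hypotheses.
\end{abstract}

\section{Introduction and background}

We are handed one number $X_\theta\sim\mathcal N(\theta,\sigma^2)$, and we are told $\sigma$ but not $\theta$. Here are two things we might want to make from it:
\begin{enumerate}
\item[(P1)] a sample of $\theta+\tau W$, where $W$ has a given non-Gaussian density;
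\item[(P2)] a sample of $\mathcal N(f(\theta/\tau),1)$, where $f$ is a given nonlinear function.
\end{enumerate}
In each task, $\tau$ measures how much signal is given up. How large must it be if the total variation (TV) error is to be at most $\epsilon$?

Substituting $X_\theta$ for $\theta$ generally requires $\tau$ to be polynomial in $1/\epsilon$. The two main theorems of Lou, Bresler and Pananjady \cite[Theorems 1 and 2]{LBP} show that a polylogarithmic $\tau$ suffices for large classes of targets. The conversion can then be applied to every entry of a large array. This is how \cite{LBP} transfers computational hardness to tensor PCA with non-Gaussian noise, to sparse phase retrieval, and to the planted submatrix model. The present paper gives a short, self-contained proof of the two theorems.

\subsection{Setup and contributions}

The source model is $\mathcal U=\{\mathcal N(\theta,\sigma^2)\}_{\theta\in\Theta}$ with $\Theta\subseteq\R$. The target model $\mathcal V$ has densities $v(\cdot\,;\theta)$, and $Y_\theta$ denotes a sample from $v(\cdot\,;\theta)$. The deficiency of a Markov kernel $\mathcal T$ is
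\[
\delta(\mathcal U,\mathcal V;\mathcal T)=\sup_{\theta\in\Theta}\ \tfrac12\big\|\E\,\mathcal T(\cdot\mid X_\theta)-v(\cdot\,;\theta)\big\|_1 .
\]
Each theorem of \cite{LBP} has two parts. Part (a) bounds the deficiency of a specific kernel $\TN$, and part (b) asserts that a fast algorithm achieves a comparable error.

\paragraph{Main contributions.}
\begin{itemize}
\item[(i)] \textbf{One inequality for both theorems.} Proposition~\ref{prop:main} bounds the deficiency of $\TN$ and the error of a two-sample algorithm together, for a general target. Each theorem of \cite{LBP} then follows by computing one moment.
\item[(ii)] \textbf{Stronger conclusions.} The truncation error improves from a stretched exponential in $N$ to $e^{-N}$. Only $2N$ derivatives of the target are used, and the algorithm evaluates its kernel once.
\end{itemize}

\subsection{Related work}

\paragraph{Reductions between statistical models.}
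The kernels $\SN$ and $\TN$ below are those of \cite{LBP}, and the plan of constructing a signed kernel and then repairing it comes from \cite{LBP0}. The only earlier proof of the two theorems that we know is the original one \cite[Sections 5, 6.1--6.2, 7.1--7.2 and Appendices B.2--B.4]{LBP}. It writes the truncation error as an infinite tail of Hermite coefficients and bounds each coefficient by an optimized number of integrations by parts. Separately for each target class, it then estimates derivatives by Fa\`a di Bruno's formula, finds a region where the kernel is positive, bounds the mass outside that region, and builds an envelope for the rejection sampler of \cite{LBP0}. We use no lemma from either paper.

\paragraph{Approximation by Gaussian mixtures.}
For location targets, closely related constructions appear in density estimation \cite{dJvZ,KRV,STG}. In particular, Shen, Tokdar and Ghosal \cite[Section 3]{STG} correct a density by a combination of its derivatives before smoothing it, and they restore positivity under moment conditions on the ratios of those derivatives to the density. Our moment condition is in the same spirit. Their bounds concern a fixed order of smoothness and have unspecified constants, whereas here the order must grow as $\epsilon\to0$.

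\paragraph{Classical tools.}
Each of our three ingredients is standard on its own. The recurrence \eqref{eq:rec} is the usual one for exponentiating a power series (see \cite[Section 4.7]{Knuth}). Identity \eqref{eq:tele} is Taylor's formula along the heat semigroup, whose formal inverse is classical \cite{HW}. The sampler is an instance of the acceptance-complement method of Kronmal and Peterson \cite{KP}; see also \cite[Section II.5]{Devroye}. All three are derived below.

\subsection{Notation and organization}

We write $a\vee b=\max\{a,b\}$, $a_+=a\vee0$ and $a_-=(-a)\vee0$. Throughout, $N\ge1$ is an integer and $Z\sim\mathcal N(0,1)$. For $g\in C^n(\R)$ and $\lambda>0$, put
\[
\Lambda_{n,\lambda}[g](u)=\sum_{j=1}^{n}\frac{|g^{(j)}(u)|}{\lambda^j\,j!}.
\]
We use two elementary facts, the second of which is the AM--GM inequality:
\begin{align}
\Lambda_{n,c\lambda}[g]&\le \Lambda_{n,\lambda}[g]/c \qquad\text{for } c\ge1, \label{eq:scale}\\
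\E Z^{2k}=\frac{(2k)!}{2^k k!}&=1\cdot3\cdots(2k-1)\le k^k \qquad\text{for } k\ge1. \label{eq:amgm}
\end{align}

\paragraph{Organization.} Section~\ref{sec:results} states the results, and Section~\ref{sec:disc} discusses them. The proofs are in Sections~\ref{sec:pf-general}--\ref{sec:pf-link}.

\section{Reductions from the Gaussian source}\label{sec:results}

\subsection{A general kernel and its error}\label{sec:general}

We measure the smoothness of the target by a scale $R$ that may vary from point to point.

\begin{assumption}\label{as:general}
For every $x\in\R$, $v(\cdot\,;x)$ is a strictly positive probability density. The derivatives $\partial_x^n v(y;x)$, $0\le n\le 2N$, exist and are jointly continuous. There is a measurable function $R:\R^2\to(0,\infty)$ such that
\begin{equation}\label{eq:R}
\sum_{j=1}^{2N}\frac{|\partial_x^j\log v(y;x)|}{R(x,y)^j\,j!}\le1\qquad\text{for all }x,y,
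\end{equation}
and such that the moment $m(x):=\int R(x,y)^{2N}v(y;x)\dd y$ is at most a constant times $e^{x^2/(4\sigma^2)}$.
\end{assumption}

The last constant does not enter any bound. The construction has three steps, of which the first two are taken from \cite{LBP}.

\paragraph{Step 1: The signed kernel.} Truncate the formal inverse of Gaussian smoothing:
\begin{equation}\label{eq:S}
\SN(y\mid x)=\sum_{k=0}^{N}\frac{(-\sigma^2/2)^k}{k!}\,\partial_x^{2k}v(y;x).
\end{equation}

\paragraph{Step 2: The Markov kernel.} Let $\TN(\cdot\mid x)$ be the probability density proportional to $\SN(\cdot\mid x)_+$. We will see that the normalizing constant is finite and at least $1$ for almost every $x$. The remaining values of $x$ do not affect the deficiency.

\paragraph{Step 3: The sampler.} Let $h(x,y)=\SN(y\mid x)/v(y;x)-1$, and let $\bar h$ be $h$ clipped to the interval $[-\frac12,\frac12]$. On input $x$, the algorithm $\KN$ does the following.
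\begin{quote}
Draw $Y_1,Y_2$ independently from $v(\cdot\,;x)$. Output $Y_1$ with probability $\frac12+\bar h(x,Y_1)$, and otherwise output $Y_2$.
\end{quote}
We count time as in \cite{LBP}. Arithmetic is exact, uniform and Gaussian samples have unit cost, a sample from $v(\cdot\,;x)$ costs $T_{\mathsf{samp}}$, and evaluating \eqref{eq:S} costs $T_{\mathsf{eval}}(N)$. The proposal density, which here is the first term of \eqref{eq:S}, is not charged separately. Thus $\KN$ runs in time $\mathcal O(T_{\mathsf{samp}}+T_{\mathsf{eval}}(N))$ on every input.

\paragraph{The resulting error.} We bound the errors of the kernel and of the algorithm together, through
\[
\EN:=\delta(\mathcal U,\mathcal V;\TN)\ \vee\ \sup_{\theta\in\Theta}\dTV\big(\KN(X_\theta),Y_\theta\big).
\]

\begin{proposition}\label{prop:main}
Under Assumption~\ref{as:general},
\[
\EN\le(3N\sigma^2)^N\mu,\qquad\text{where}\quad \mu:=\sup_{\theta\in\Theta}\ \sup_{0\le t\le\sigma^2}\E\,m(\theta+\sqrt t\,Z).
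\]
\end{proposition}

Proposition~\ref{prop:main} is proved in Section~\ref{sec:pf-general}.

\subsection{Non-Gaussian location targets}\label{sec:location}

For (P1), take $\Theta=\R$ and
\begin{equation}\label{eq:loc}
v(y;\theta)=\tau^{-1}e^{-\psi((y-\theta)/\tau)},\qquad\text{where }\int e^{-\psi}=1 .
\end{equation}
The following hypothesis from \cite{LBP} is recorded only so that their theorem can be stated. The proof does not use its integral bounds.

\begin{assumption}\label{as:psi}
The function $\psi$ is smooth and $\int e^{-2\psi}<\infty$. There are an integer $C_\psi\ge0$ and a number $\widetilde C_\psi>0$ such that $\int \Lambda_{n,\widetilde C_\psi}[\psi]^k\,e^{-\psi}\le(C_\psi n)!$ for all $1\le k\le n$.
\end{assumption}

Put $\overline C_\psi=16\pi^2(2e)^{4(1+C_\psi)}e^{4(1+C_\psi)^2}$. Given $\lambda>0$, abbreviate $\Lambda=\Lambda_{2N,\lambda}[\psi]$. The quantities $\err(\psi,2N,\lambda)$ and $M(\psi,2N,\lambda)$ of \cite{LBP} are
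\[
\err=\int_{\{\Lambda>1\}}e^{-\psi}+\max_{1\le k\le 2N}\int_{\{\Lambda>1\}}\Lambda^ke^{-\psi},
\qquad
M=\max_{1\le k\le 2N}\,\sup_{u}\ e^{\psi(u/2)-\psi(u)}\big(1+\Lambda(u)^k\big).
\]

\begin{theorem}\label{thm:loc}
For the target \eqref{eq:loc} with $\psi\in C^{2N}(\R)$, and for all $\sigma,\tau,\lambda>0$,
\begin{equation}\label{eq:loc-bound}
\EN\le\Big(\frac{3N\sigma^2\lambda^2}{\tau^2}\Big)^{N}\int(1\vee\Lambda)^{2N}e^{-\psi}.
\end{equation}
In particular, suppose that Assumption~\ref{as:psi} holds, $2N+1\ge\overline C_\psi$, and $\tau\ge8e\sigma(\widetilde C_\psi\vee\lambda N)$. Then:
\begin{enumerate}
\item[(a)] We have
\[
\delta(\mathcal U,\mathcal V;\TN)\le\overline C_\psi\exp\Big(-\tfrac1{2e}(2N+1)^{\frac1{2(1+C_\psi)}}\Big)+4\,\err .
\]
\item[(b)] If $\epsilon\in(0,1)$ and also $2N+1\ge\big(2e\log(3\overline C_\psi/\epsilon)\big)^{2(1+C_\psi)}$, then for every integer $T_{\mathsf{iter}}\ge1$ the algorithm $\KN$ runs in time $\mathcal O(T_{\mathsf{iter}}T_{\mathsf{samp}}T_{\mathsf{eval}}(N))$ and satisfies
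\[
\sup_{\theta\in\R}\dTV\big(\KN(X_\theta),Y_\theta\big)\le e^{-T_{\mathsf{iter}}/(4M)}+\frac\epsilon3+4\,\err .
\]
\end{enumerate}
\end{theorem}

Parts (a) and (b) are \cite[Theorem 1]{LBP}. The proof, given in Section~\ref{sec:pf-loc}, shows that the term involving $M$ can be dropped. The bound \eqref{eq:loc-bound} also improves the examples.

\begin{corollary}\label{cor:loc}
Let $\epsilon\in(0,1)$ and $N=\lceil\log(1/\epsilon)\rceil$. Then $\EN\le\epsilon$ in each of these cases:
\begin{enumerate}
\item[(i)] $\Lambda_{n,\lambda}[\psi]\le1$ everywhere for all $n$, and $\tau\ge3\sigma\lambda\sqrt N$;
\item[(ii)] $\psi(u)=u^\beta+\mathrm{const}$ for a positive even integer $\beta$, and $\tau\ge16\sigma\beta N^{3/2}$.
\end{enumerate}
\end{corollary}

For these two cases, \cite[Corollaries 1 and 2]{LBP} require $\tau$ of order $\sigma\lambda\log^2(1/\epsilon)$ and $\sigma\beta^2\log^{12}(1/\epsilon)$, respectively.

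\subsection{Gaussian targets with a nonlinear mean}\label{sec:link}

For (P2), take $\sigma=1$ and
\begin{equation}\label{eq:link}
v(y;\theta)=(2\pi)^{-1/2}\exp\big(-\tfrac12(y-f(\theta/\tau))^2\big).
\end{equation}
Again we record the hypothesis of \cite{LBP}, although its integral bound is not used.

\begin{assumption}\label{as:f}
The function $f$ is smooth. There are an integer $C_f\ge0$ and a number $\widetilde C_f>0$ such that $\E\big[\Lambda_{n,\widetilde C_f}[f]\big((\theta+\sqrt2Z)/\tau\big)^n\big]\le(C_fn)!$ for all $n\ge1$ and $\tau\ge2\sqrt2(1\vee|\theta|)$.
\end{assumption}

Put $\overline C_f=32\pi^2(2e)^{4(1+C_f)}e^{4(1+C_f)^2}$. Given $\lambda>0$, define
\begin{equation}\label{eq:L}
L=1\ \vee\ \sup_{|u|\le1}\Lambda_{2N,\lambda}[f](u)\ \vee\ \sup_{|u|\ge1}\Lambda_{2N,\lambda}[f](u)\,e^{-\tau^2u^2/(16N)} .
\end{equation}
For $\lambda=\widetilde C_f$, this is the quantity $L_f(2N)\vee\widetilde L_f(2N,\tau)\vee1$ of \cite{LBP}.

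\begin{theorem}\label{thm:link}
For the target \eqref{eq:link} with $f\in C^{2N}(\R)$, and for all $\lambda,\tau>0$ with $\tau\ge2\sup_{\theta\in\Theta}|\theta|$,
\begin{equation}\label{eq:link-bound}
\EN\le\Big(\frac{6\lambda LN}{\tau}\Big)^{2N}.
\end{equation}
In particular, suppose that Assumption~\ref{as:f} holds, $\lambda=\widetilde C_f$, and
\begin{equation}\label{eq:link-cond}
2N+1\ge\overline C_f,\qquad \tau^2\ge100\Big[(\widetilde C_f\vee1)^4L^2N^2\ \vee\ \sup_{\theta\in\Theta}\theta^2\Big].
\end{equation}
Then:
\begin{enumerate}
\item[(a)] We have
\[
\delta(\mathcal U,\mathcal V;\TN)\le\overline C_f\exp\Big(-\tfrac1{2e}(2N+1)^{\frac1{2(1+C_f)}}\Big)+12e^{-\tau/8}+15\sup_{\theta\in\Theta}e^{\theta^2/2-\tau^2/8}.
\]
\item[(b)] If $\epsilon\in(0,1)$ and also $2N+1\ge\big(2e\log(4\overline C_f/\epsilon)\big)^{2(1+C_f)}$, then $\KN$ runs in time $\mathcal O(T_{\mathsf{eval}}(N))$ and satisfies $\sup_{\theta\in\Theta}\dTV(\KN(X_\theta),Y_\theta)\le\epsilon$.
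\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:pf-link}. Parts (a) and (b) contain \cite[Theorem 2]{LBP}, with its unspecified universal constant equal to $100$. The original part (b) imposes a further lower bound on $\tau$ and allows an extra factor $\log(4/\epsilon)$ in the running time. Neither is needed here.

\begin{corollary}\label{cor:link}
Let $\epsilon\in(0,1)$, $N=\lceil\log(1/\epsilon)\rceil$ and $\tau\ge2\sup_{\theta\in\Theta}|\theta|$. Then $\EN\le\epsilon$ in each of these cases:
\begin{enumerate}
\item[(i)] $\Lambda_{n,\lambda}[f]\le1$ everywhere for all $n$, and $\tau\ge10\lambda N$;
\item[(ii)] $f(u)=u^B$ for a positive integer $B$, and $\tau\ge28BN$.
\end{enumerate}
\end{corollary}

In case (ii), \cite[Corollary 3]{LBP} requires $\tau$ of order $\log^{4(B+1)}(1/\epsilon)$. For the phase retrieval link $B=2$, the exponent thus drops from $12$ to $1$.

\section{Discussion}\label{sec:disc}

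Three choices account for the shorter argument. First, the truncation error has an exact expression involving only the derivative of order $2N$. That derivative must be controlled anyway to show that $\SN$ is nearly positive, so one estimate handles both sources of error. Second, the scale $R$ varies with $(x,y)$. This makes the estimate valid everywhere, and there is no positivity region to locate. Third, $\SN$ is a small relative perturbation of the plug-in density in the bulk of that density, so two plug-in samples can replace an envelope and a rejection loop.

The hardness results of \cite[Section 3]{LBP} use the scalar reductions only through their error and running time, so $\KN$ can be substituted in them. Like the original argument, ours needs a differentiable target, and it does not address the Laplace target left open in \cite{LBP}.

\section{Proof of the result from Section~\ref{sec:general}}\label{sec:pf-general}

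We prove Proposition~\ref{prop:main} by bounding the derivatives of $v$, then the error of the signed kernel, and then the cost of replacing that kernel by $\TN$ or $\KN$.

\paragraph{Bounding the derivatives.}
Fix $(x,y)$, write $R=R(x,y)$, and set
\[
a_n=\frac{\partial_x^nv}{R^n\,n!\,v},\qquad b_j=\frac{\partial_x^j\log v}{R^j\,j!}.
\]
Differentiating the identity $\partial_xv=v\,\partial_x\log v$ a further $n-1$ times and dividing by $R^n n!\,v$ gives
\begin{equation}\label{eq:rec}
a_0=1,\qquad a_n=\sum_{j=1}^n\frac jn\,b_j\,a_{n-j}\qquad(1\le n\le2N).
\end{equation}
Since $\sum_j|b_j|\le1$ by \eqref{eq:R}, induction yields $|a_n|\le1$. That is,
\begin{equation}\label{eq:deriv}
|\partial_x^nv|\le n!\,R^n\,v\qquad(0\le n\le2N).
\end{equation}
Because $R^n\le1+R^{2N}$, it follows that
\begin{equation}\label{eq:growth}
\int|\partial_x^nv(y;x)|\dd y\le n!\,(1+m(x))=\mathcal O\big(e^{x^2/(4\sigma^2)}\big)\qquad(0\le n\le2N).
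\end{equation}

\paragraph{Bounding the error of the signed kernel.}
Fix $\theta\in\Theta$ and a measurable $\chi:\R\to[-1,1]$ with bounded support. Let $g(x)=\int\chi(y)v(y;x)\dd y$. By joint continuity we may differentiate under the integral, so $g\in C^{2N}(\R)$. By \eqref{eq:deriv}, $|g^{(2N)}|\le(2N)!\,m$.

For $0\le k\le N$ and $0\le t\le\sigma^2$, let $p_k(t)=\E\,g^{(2k)}(\theta+\sqrt t\,Z)$. These functions are continuous. For $k<N$ and $t>0$, Gaussian integration by parts gives the heat equation
\[
p_k'(t)=\frac{1}{2\sqrt t}\,\E\big[Z\,g^{(2k+1)}(\theta+\sqrt t\,Z)\big]=\tfrac12\,p_{k+1}(t).
\]
These operations are justified by \eqref{eq:growth}, which bounds every integrand by a multiple of the integrable variable $(1+|Z|)\exp\big((|\theta|+\sigma|Z|)^2/(4\sigma^2)\big)$. By the heat equation, the following derivative telescopes:
\begin{equation}\label{eq:tele}
\frac{\mathrm d}{\mathrm dt}\sum_{k=0}^{N-1}\frac{(-t/2)^k}{k!}\,p_k(t)=\frac{(-t/2)^{N-1}}{2\,(N-1)!}\,p_N(t).
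\end{equation}
The sum equals $g(\theta)$ at $t=0$. Integrate \eqref{eq:tele} over $[0,\sigma^2]$ and add the term $k=N$ to obtain
\[
\int\chi(y)\big[\E\,\SN(y\mid X_\theta)-v(y;\theta)\big]\dd y
=\int_0^{\sigma^2}\frac{(-t/2)^{N-1}}{2\,(N-1)!}\,p_N(t)\dd t+\frac{(-\sigma^2/2)^N}{N!}\,p_N(\sigma^2).
\]
Since $|p_N|\le(2N)!\,\mu$, each of the two terms on the right has absolute value at most $\frac{(\sigma^2/2)^N}{N!}(2N)!\,\mu$. By \eqref{eq:amgm}, this is at most $(N\sigma^2)^N\mu$. Taking the supremum over $\chi$ gives
\begin{equation}\label{eq:signed}
\tfrac12\big\|\E\,\SN(\cdot\mid X_\theta)-v(\cdot\,;\theta)\big\|_1\le(N\sigma^2)^N\mu\le\tfrac13(3N\sigma^2)^N\mu .
\end{equation}

\paragraph{Bounding the cost of positivity and sampling.}
Let $w=3N\sigma^2R^2$. By \eqref{eq:deriv} and \eqref{eq:amgm}, the term of \eqref{eq:S} with index $k\ge1$ has absolute value at most $3^{-k}w^kv$. Hence
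\[
|h|\le\sum_{k=1}^N3^{-k}w^k\le\tfrac12(1\vee w^N),\qquad\text{so}\qquad |h-\bar h|=\big(|h|-\tfrac12\big)_+\le\tfrac12w^N .
\]
The mass affected by clipping therefore satisfies
\begin{equation}\label{eq:rho}
\rho(x):=\int|h-\bar h|\,v\dd y\le\tfrac12(3N\sigma^2)^N m(x).
\end{equation}

Next we check that $\SN$ has total mass one. For $1\le n\le2N$ and smooth compactly supported $\zeta$, Fubini's theorem (valid by \eqref{eq:growth}) and integration by parts give
\[
\int\zeta(x)\int\partial_x^nv\dd y\dd x=(-1)^n\int\zeta^{(n)}(x)\int v\dd y\dd x=(-1)^n\int\zeta^{(n)}(x)\dd x=0.
\]
So for almost every $x$ we have $\int\SN\dd y=1$, or equivalently $\int hv\dd y=0$. Fix such an $x$. We claim that $\TN(\cdot\mid x)$ and the density of $\KN(x)$ are both within $2\rho(x)$ of $\SN(\cdot\mid x)=(1+h)v$ in $L^1$.
\begin{itemize}
\item Let $q=\int(\SN)_-\dd y$. Since $(1+\bar h)v\ge0$, we have $q\le\rho(x)$. Deleting the negative part of $\SN$ moves it by $q$ and leaves mass $1+q$. Normalizing then moves it by another $q$.
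\item Let $\nu=\int\bar hv\dd y=\int(\bar h-h)v\dd y$, so that $|\nu|\le\rho(x)$. The algorithm outputs $Y_2$ with probability $\frac12-\nu$, independently of the value of $Y_2$. Its output therefore has density
\[
(\tfrac12+\bar h)v+(\tfrac12-\nu)v=\SN+(\bar h-h)v-\nu v ,
\]
and each of the last two terms has $L^1$ norm at most $\rho(x)$.
\end{itemize}

\paragraph{Combining the bounds.}
Average the claim over $x=X_\theta$ and apply \eqref{eq:rho}. In both cases the output density is within $(3N\sigma^2)^N\mu$ of $\E\,\SN(\cdot\mid X_\theta)$ in $L^1$. Together with \eqref{eq:signed}, this gives $\EN\le(\frac12+\frac13)(3N\sigma^2)^N\mu$. \qed

\section{Proofs of results from Section~\ref{sec:location}}\label{sec:pf-loc}

\subsection{Proof of Theorem~\ref{thm:loc}}

We may assume that the integral in \eqref{eq:loc-bound} is finite. With $u=(y-x)/\tau$, we have $|\partial_x^j\log v|=\tau^{-j}|\psi^{(j)}(u)|$. By \eqref{eq:scale}, condition \eqref{eq:R} holds for
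\[
R=\frac\lambda\tau\big(1\vee\Lambda(u)\big),\qquad\text{and then}\qquad m(x)=\Big(\frac\lambda\tau\Big)^{2N}\int(1\vee\Lambda)^{2N}e^{-\psi}.
\]
This moment does not depend on $x$, so Proposition~\ref{prop:main} gives \eqref{eq:loc-bound}.

The integral is at most $1+\err$. If $\tau\ge8e\sigma\lambda N$, then $3N\sigma^2\lambda^2/\tau^2\le1/e$, and so $\EN\le e^{-N}+\err$. Moreover, since $2N+1\le2eN$,
\begin{equation}\label{eq:compare}
e^{-N}\le\overline C\exp\Big(-\tfrac1{2e}(2N+1)^{\frac1{2(1+C)}}\Big)\qquad\text{for all }C\ge0,\ \overline C\ge1 .
\end{equation}
This proves (a). The additional hypothesis of (b) makes the right side of \eqref{eq:compare}, with $(C,\overline C)=(C_\psi,\overline C_\psi)$, at most $\epsilon/3$. Hence $\EN\le\epsilon/3+\err$. The running time $\mathcal O(T_{\mathsf{samp}}+T_{\mathsf{eval}}(N))$ is within the stated bound, which proves (b). \qed

\subsection{Proof of Corollary~\ref{cor:loc}}

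In case (i), the integral in \eqref{eq:loc-bound} equals $1$, so $\EN\le3^{-N}\le\epsilon$.

For case (ii), consider $g(u)=u^B$ with $B$ a positive integer. The binomial theorem and the mean value theorem give
\begin{equation}\label{eq:mono}
\Lambda_{n,eB}[g](u)\le\Big(|u|+\frac1{eB}\Big)^B-|u|^B\le\frac1e\Big(|u|+\frac1B\Big)^{B-1}\le(1\vee|u|)^B .
\end{equation}
Take $B=\beta$ and $\lambda=e\beta$. The integral in \eqref{eq:loc-bound} is then at most
\[
1+\int u^{2N\beta}e^{-\psi(u)}\dd u=1+\frac{\Gamma(2N+1/\beta)}{\Gamma(1/\beta)}\le1+(2N)!\le(2N)^{2N}.
\]
Since $12e^3<16^2$, we conclude that $\EN\le(12e^2\sigma^2\beta^2N^3/\tau^2)^N\le e^{-N}\le\epsilon$. \qed

\section{Proofs of results from Section~\ref{sec:link}}\label{sec:pf-link}

\subsection{Proof of Theorem~\ref{thm:link}}

We may assume that $L<\infty$.

\paragraph{Choosing the scale.}
Put
\[
z=y-f(x/\tau),\qquad A(x)=1\vee\Lambda_{2N,\lambda}[f](x/\tau),\qquad R=\frac\lambda\tau\,A(x)\,(1+|z|).
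\]
Let $c_j=f^{(j)}(x/\tau)/\big((\tau R)^jj!\big)$ and $\gamma=\sum_{j=1}^{2N}|c_j|$. By \eqref{eq:scale}, $\gamma\le1/(1+|z|)$. Since $\log v=-z^2/2+\mathrm{const}$, the Leibniz rule gives
\[
\frac{\partial_x^j\log v}{R^j\,j!}=z\,c_j-\frac12\sum_{i=1}^{j-1}c_i\,c_{j-i}.
\]
The sum in \eqref{eq:R} is thus at most $|z|\gamma+\gamma^2/2\le(|z|+1)\gamma\le1$, as required.

\paragraph{Bounding the moment.}
Under $v(\cdot\,;x)$, the variable $z$ is standard normal. By convexity and \eqref{eq:amgm}, $\E(1+|Z|)^{2N}\le2^{2N-1}(1+N^N)\le(4N)^N$. The definition \eqref{eq:L} of $L$ then gives
\[
m(x)\le\Big(\frac{4N\lambda^2L^2}{\tau^2}\Big)^{N}H(x),\qquad\text{where}\quad
H(x)=\begin{cases}1,&|x|\le\tau,\\ e^{x^2/8},&|x|>\tau.\end{cases}
\]
In particular, Assumption~\ref{as:general} holds. The function $H$ is nondecreasing in $|x|$, and $|\theta+\sqrt t\,Z|\le\tau/2+|Z|$ for $\theta\in\Theta$ and $t\le1$. Writing $|Z|=\tau/2+r$ on the event $|Z|>\tau/2$, we get
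\begin{align*}
\E\,H(\theta+\sqrt t\,Z)&\le1+\sqrt{\frac2\pi}\int_0^\infty e^{(\tau+r)^2/8-(\tau+2r)^2/8}\dd r\\
&\le1+\sqrt{\frac2\pi}\int_0^\infty e^{-3r^2/8}\dd r=1+\frac2{\sqrt3}<3 .
\end{align*}
Proposition~\ref{prop:main} now gives $\EN\le3\,(12N^2\lambda^2L^2/\tau^2)^N\le(6\lambda LN/\tau)^{2N}$, which is \eqref{eq:link-bound}.

\paragraph{Deducing parts (a) and (b).}
Condition \eqref{eq:link-cond} implies $\tau\ge10\lambda LN$ and $\tau\ge2\sup_{\theta\in\Theta}|\theta|$. Therefore $\EN\le0.36^N\le e^{-N}$, and (a) follows from \eqref{eq:compare} with $(C,\overline C)=(C_f,\overline C_f)$. Under the hypothesis of (b), the right side of \eqref{eq:compare} is at most $\epsilon/4$. The two proposals are Gaussian, so $\KN$ runs in time $\mathcal O(T_{\mathsf{eval}}(N))$. \qed

\subsection{Proof of Corollary~\ref{cor:link}}

In case (i), $L=1$ directly. In case (ii), take $\lambda=eB$. Since $\tau^2\ge8BN$, we have $|u|^B\le e^{Bu^2/2}\le e^{\tau^2u^2/(16N)}$, so \eqref{eq:mono} again gives $L=1$. In both cases $\tau\ge10\lambda N$, and \eqref{eq:link-bound} yields $\EN\le e^{-N}\le\epsilon$. \qed

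\end{document}
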